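\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Detecting integral polyhedral functions with paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kedlaya and Tynan proved that a function on an open convex subset of $\RR^n$
is locally a maximum of finitely many affine functionals with integer slopes
as soon as this holds along segments parallel to the coordinate axes. We give
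a short proof of their theorem, over any subfield of $\RR$, with no induction
on the dimension. It rests on the observation that such a function is affine
near every point where a paraboloid touches its graph from above. We also give
short deductions of their criteria in terms of rational lines, rational
points, and tropical lines.
\end{abstract}

\section*{Introduction}

A function which is convex in each variable separately need not be convex, as
the example $x_1x_2$ shows. The situation changes when the slopes are required
to be integers. Kedlaya and Tynan \cite[Theorem~6.1]{kt} showed that if a
function has the form
\[
\max\{\lambda_1,\dots,\lambda_m\}, \qquad
\lambda_j(x) = a_j \cdot x + b_j, \quad a_j \in \ZZ^n,
\]
on every segment parallel to a coordinate axis, then it has this form near
every point. It is even enough to know the function at points with coordinates
in a subfield $F$ of $\RR$. This is the main theorem of their paper. From it
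they derive earlier criteria of Kedlaya \cite{kedlaya} and of Kedlaya and Xiao
\cite{kx}, as well as a characterization of tropical Laurent polynomials.

Our aim is to give a simpler proof of this theorem (Theorem~\ref{T:main}). The
proof in \cite{kt} is an induction on $n$. It establishes a convexity property
of directional derivatives, transfers the hypothesis to lines not defined over
$F$, and spreads the affine pieces of the function from one hyperplane to its
neighbors. This yields a local supporting functional at every point, to which
a local criterion for convexity is applied. A planar version, for concave
functions, appears in the recent preprint \cite[\S 4]{discrete}. Judging from
the excerpts we have seen, it too constructs a local supporting functional at
every point, using a stability property of integer slopes akin to the one in
our Lemma~\ref{L:touch}.

We dispense with this construction by looking only at points where a
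paraboloid touches the graph from above. Near such a point, the slopes in each
coordinate direction are trapped in an open interval of length $1$, so the
function is affine there (Lemma~\ref{L:touch}). These points are dense, and
one maximization shows that they suffice to force convexity
(Lemma~\ref{L:convex}). The theorem follows by counting slopes. The complete
proof occupies the first three sections and quotes no outside result.

Touching by paraboloids is a standard device in the theory of viscosity
solutions. In particular, Lemma~\ref{L:convex} is an elementary instance of
the viscosity characterization of convexity, due to Alvarez, Lasry, and Lions
\cite{all} and to Oberman \cite{oberman}. The idea that a separately convex
function gains regularity where it is touched from above occurs in work of
Ball, Kirchheim, and Kristensen \cite{bkk}. Our contribution is to combine
these ideas with integrality.

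The remaining sections recover the three applications mentioned above
(Theorems~\ref{T:lines}, \ref{T:values}, and~\ref{T:tropical}), in the
generality of \cite{kt}. Here some care is needed, because two auxiliary
criteria in \cite[\S 7]{kt} fail as stated (Remark~\ref{R:example}). Numbered
references to \cite{kt} are to the arXiv version of November 2008.

\section{Polyhedral functions and ambient functionals}

Our terminology follows \cite{kt}.

\begin{notation}
Fix a subfield $F$ of $\RR$ and an integer $n \geq 1$. We write
$e_1,\dots,e_n$ for the standard basis of $\RR^n$ and $|\cdot|$ for the
Euclidean norm. A function with domain $T$ is said to have a property
\emph{on} a set $L$ if its restriction to $T \cap L$ has that property.
\end{notation}

\begin{defn}
Let $G$ be a subgroup of $\RR$. An affine functional
$\lambda(x) = a \cdot x + b$ has \emph{slope} $a$, and is \emph{$G$-integral}
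if $a \in \ZZ^n$ and $b \in G$. A function on a subset of $\RR^n$ is
\emph{($G$-integral) polyhedral} if it is the maximum of finitely many
($G$-integral) affine functionals, and \emph{locally} so if this holds on a
neighborhood of each point of its domain. For $G = \ZZ$ and $G = \RR$ one says
\emph{integral} and \emph{transintegral}.
\end{defn}

\begin{defn}
An \emph{axial segment} is a closed segment parallel to some $e_i$ whose
endpoints lie in $F^n$. A function $f$ on the $F$-points of a convex set is
\emph{$F$-convex} if $f((1-t)x+ty) \leq (1-t)f(x)+tf(y)$ for all $x,y$ in its
domain and all $t \in [0,1] \cap F$.
\end{defn}

\begin{defn}
Let $f$ be a convex function on an open convex set $S \subseteq \RR^n$. An
\emph{ambient functional} of $f$ is an affine functional which agrees with $f$
on a nonempty open subset of $S$.
\end{defn}

\begin{lemma} \label{L:ambient}
Every ambient functional $\lambda$ of $f$ satisfies $\lambda \leq f$ on $S$.
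Distinct ambient functionals have distinct slopes.
\end{lemma}
\begin{proof}
On a segment starting in an open set where $f = \lambda$, the convex function
$f - \lambda$ vanishes on an initial piece, so it is nonnegative throughout.
Hence, of any two ambient functionals, each is at least as large as the other
somewhere. If they differ by a constant, they are therefore equal.
\end{proof}

\section{Extending separately convex functions}

The following lemma is classical for $F = \RR$ (see for instance \cite{bkk});
for general $F$, compare \cite[Theorem~5.1]{kt}. We give the usual direct
argument.

\begin{lemma} \label{L:extend}
Let $S \subseteq \RR^n$ be open and convex, and suppose that
$f: S \cap F^n \to \RR$ is $F$-convex on every axial segment in $S$. Then $f$
has a unique continuous extension to $S$, and this extension is locally
Lipschitz.
\end{lemma}
\begin{proof}
Take $c \in F^n$ and a positive $r \in F$ with
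$Q = c + [-2r,2r]^n \subset S$. Let $M$ be the largest value of $f$ at a
vertex of $Q$. Applying convexity in one coordinate at a time, we find for
$c+u \in Q \cap F^n$ that
\[
f(c+u) \leq M, \qquad
2^n f(c) \leq \sum_{\pm,\dots,\pm} f(c_1 \pm u_1, \dots, c_n \pm u_n).
\]
Hence $m \leq f \leq M$ on $Q \cap F^n$, where $m = 2^n f(c) - (2^n-1)M$.

Put $Q' = c + [-r,r]^n$. If $x$ and $y = x + he_i$ lie in $Q' \cap F^n$ and
$h>0$, then
\[
\frac{m-M}{r} \leq \frac{f(x) - f(x-re_i)}{r} \leq \frac{f(y)-f(x)}{h}
\leq \frac{f(y+re_i) - f(y)}{r} \leq \frac{M-m}{r}.
\]
Thus $f$ is Lipschitz on $Q' \cap F^n$, and so extends to a Lipschitz function
on $Q'$. Since $F^n$ is dense, the interiors of the cubes $Q'$ cover $S$, and
the extensions are unique and agree on overlaps.
\end{proof}

\section{Detecting local polyhedrality}

We come to the main theorem. It is \cite[Theorem~6.1]{kt}, without the
hypothesis made there that $f$ be continuous.

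\begin{theorem} \label{T:main}
Let $S \subseteq \RR^n$ be open and convex, and suppose that
$f: S \cap F^n \to \RR$ is $F$-integral polyhedral on every axial segment in
$S$. Then the continuous extension of $f$ to $S$ is convex and locally
$F$-integral polyhedral. More precisely, its ambient functionals are
$F$-integral, and near each point of $S$ it is the maximum of finitely many of
them.
\end{theorem}

The proof uses two lemmas, for which we fix the following setting.

\begin{hypothesis} \label{H:main}
For the rest of this section, let $S$ and $f$ be as in Theorem~\ref{T:main},
and extend $f$ continuously to $S$ by Lemma~\ref{L:extend}.
\end{hypothesis}

\begin{lemma} \label{L:touch}
Suppose that $x \mapsto f(x) - K|x-c|^2$ has a local maximum at $y \in S$, for
some $K>0$ and $c \in \RR^n$. Then $f$ is affine on a neighborhood of $y$.
\end{lemma}
\begin{proof}
For all small $h>0$, the local maximum gives
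\[
f(y+he_i) - 2f(y) + f(y-he_i) \leq 2Kh^2 < h \qquad (i=1,\dots,n).
\]
Fix such an $h$ in $F$. We can then choose real numbers
$\alpha_1,\dots,\alpha_n$ so that the inequalities
\begin{equation} \label{eq:trap}
\alpha_i < \frac{f(x) - f(x-he_i)}{h}, \qquad
\frac{f(x+he_i) - f(x)}{h} < \alpha_i + 1 \qquad (i=1,\dots,n)
\end{equation}
hold at $x=y$. By continuity, they hold for all $x$ in an open box $U$ around
$y$.

Let $x \in U \cap F^n$. The segment from $x-he_i$ to $x+he_i$ is axial, so the
left and right slopes of $f$ at $x$ along it are integers lying between the
two quotients in \eqref{eq:trap}. Both must equal the only integer $a_i$ in
$(\alpha_i,\alpha_i+1)$, which does not depend on $x$. Put
$a = (a_1,\dots,a_n)$. Then $f(x) - a \cdot x$ is constant on every axial
segment in $U$, hence on $U \cap F^n$, and hence on $U$.
\end{proof}

\begin{lemma} \label{L:convex}
The function $f$ is convex.
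\end{lemma}
\begin{proof}
Suppose not. Then there are $p,q \in S$ such that, with
\[
\gamma(t) = (1-t)p + tq, \qquad \ell(t) = (1-t)f(p) + tf(q),
\]
the function $f(\gamma(t)) - \ell(t)$ takes a value $\delta>0$ on $[0,1]$.
Choose $r>0$ so that the closed $r$-neighborhood of the segment $pq$ lies in
$S$. For $K>0$, maximize
\[
\Phi_K(t,v) = f(\gamma(t)+v) - \ell(t) - K|v|^2
\qquad (0 \leq t \leq 1, \ v \in \RR^n, \ |v| \leq r),
\]
and from the compact set of maximizers pick $(t_K,v_K)$ with $t_K$ as large as
possible.

The maximum is at least $\delta$, and the first two terms of $\Phi_K$ are
bounded independently of $K$. So $v_K \to 0$ as $K \to \infty$. Fix $K$ so
large that
\[
|v_K| < r, \qquad f(p+v_K) - f(p) < \delta, \qquad f(q+v_K) - f(q) < \delta.
\]
The last two inequalities force $0 < t_K < 1$.

Varying $v$ alone, we see that $f(x) - K|x - \gamma(t_K)|^2$ has a local
maximum at $y = \gamma(t_K) + v_K$. By Lemma~\ref{L:touch}, $f$ is affine near
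$y$. Hence $t \mapsto \Phi_K(t,v_K)$ is affine near $t_K$. Having a maximum at
$t_K$, it is constant near $t_K$. This contradicts the choice of $t_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:convex}, $f$ is convex. An ambient functional $a \cdot x + b$
agrees with $f$ on axial segments in all $n$ directions, so $a \in \ZZ^n$.
Since $f$ maps $S \cap F^n$ into $F$, we also have $b \in F$.

Consider a closed ball in $S$ with center $c$ and radius $r>0$. If $Kr^2$
exceeds the oscillation of $f$ on the ball, then $f(x) - K|x-c|^2$ attains its
maximum over the ball at an interior point. By Lemma~\ref{L:touch}, the points
near which $f$ is affine are therefore dense in $S$.

Any point of $S$ has an open neighborhood $U$ on which $f$ is Lipschitz. The
ambient functionals which agree with $f$ on a nonempty open subset of $U$ have
bounded integer slopes, so by Lemma~\ref{L:ambient} they are finite in number.
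Their maximum is at most $f$, with equality on a dense subset of $U$. By
continuity, it equals $f$ on all of $U$.
\end{proof}

\section{Detecting polyhedrality on polyhedra}

We turn to consequences of Theorem~\ref{T:main}. In each of them, the point is
to show that the total number of ambient functionals is finite.

\begin{defn}
An \emph{$F$-rational polyhedron} is a set $S \subseteq \RR^n$ defined by
finitely many inequalities $\lambda \geq 0$ with $\lambda$ an $F$-integral
affine functional. When $F = \QQ$ we say \emph{rational}. We write $\inte(S)$
for the relative interior of $S$.
\end{defn}

\begin{remark} \label{R:hull}
The faces of an $F$-rational polyhedron $S$ are $F$-rational. If $S$ is
nonempty, its affine hull is cut out by those defining functionals which
vanish on $S$. It thus has the form $x_0 + V$, with $x_0 \in F^n$ and $V$
spanned by integer vectors. In particular, $S \cap F^n$ is dense in $S$, and
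some element of $\GL_n(\ZZ)$ carries $V$ to $\RR^d \times \{0\}$, where
$d = \dim(S)$. The $F$-rational lines are the lines of rational direction
through points of $F^n$.
\end{remark}

As in \cite[\S 7]{kt}, we bound slopes by induction on faces. We keep track of
functionals on the whole space, rather than of the restricted function;
Remark~\ref{R:example} shows why.

\begin{lemma} \label{L:finite}
Let $S$ be a nonempty $F$-rational polyhedron. Let $\Lambda$ be a set of
transintegral affine functionals, with pointwise supremum $g$. Assume the
following.
\begin{enumerate}
\item[(a)]
The supremum is attained at every point of $S \cap F^n$.
\item[(b)]
For each $z \in \ZZ^n$ with $S + \RR_{\geq 0} z \subseteq S$, the numbers
$a \cdot z$ are bounded above as $a$ runs over the slopes of the members of
$\Lambda$.
\end{enumerate}
Then on $S$, the function $g$ is the maximum of a finite subset of $\Lambda$.
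\end{lemma}
\begin{proof}
We prove the conclusion on each nonempty face $B$ of $S$, including $S$
itself, by induction on $\dim(B)$. Choose a nonempty finite set
$\Lambda_0 \subseteq \Lambda$ whose maximum $g_0$ equals $g$ on all proper
faces of $B$ (if there are any), and let $C$ be a Lipschitz constant for
$g_0$. Let $\Lambda_1$ be the set of $\lambda \in \Lambda$ such that
$\lambda(x) = g(x) > g_0(x)$ for some $x \in B$.

Fix $z \in \ZZ^n$ parallel to $B$. Take $\lambda \in \Lambda_1$, with slope
$a$ and with $x$ as above. If the ray $x + \RR_{\geq 0}z$ lies in $B$, then
$S + \RR_{\geq 0}z \subseteq S$, and (b) applies. Otherwise the ray meets a
proper face of $B$ at a point $x+tz$, where $t>0$ because $g(x) > g_0(x)$.
Then
\[
t\,(a \cdot z) = \lambda(x+tz) - \lambda(x) < g_0(x+tz) - g_0(x) \leq Ct|z|.
\]
In both cases, the integer $a \cdot z$ has an upper bound independent of
$\lambda$.

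Apply this to $\pm z_1, \dots, \pm z_k$, where the $z_j$ are integer vectors
spanning the directions parallel to $B$. We find that the members of
$\Lambda_1$ have finitely many restrictions to $B$, up to additive constants.
Two members which differ by a constant on $B$ are equal on $B$, since each
attains $g$ somewhere on $B$. Adjoin to $\Lambda_0$ one member of $\Lambda_1$
for each restriction, and let $g_1$ be the maximum of the resulting finite
set. By (a), $g_1 = g$ on $B \cap F^n$. By density, every
$\lambda \in \Lambda$ is then at most $g_1$ on $B$, so $g_1 = g$ on $B$.
\end{proof}

The next statement combines \cite[Theorem~7.4 and Corollary~7.7]{kt}. The case
$F = \RR$, $T=S$ is due to Kedlaya and Xiao \cite[Theorem~3.2.4]{kx}.

\begin{theorem} \label{T:lines}
Let $S$ be an $F$-rational polyhedron, and let $T$ be either $S$ or
$\inte(S)$. If $f: T \cap F^n \to \RR$ is $F$-integral polyhedral on every
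$F$-rational line, then it is $F$-integral polyhedral.
\end{theorem}
\begin{proof}
This is clear if $S$ has at most one point. Otherwise, by Remark~\ref{R:hull},
a translation by $F^n$ and an element of $\GL_n(\ZZ)$ reduce us to the case
$\dim(S) = n$. Apply Theorem~\ref{T:main} on $\inte(S)$. Let $\Lambda$ be the
set of ambient functionals and $g$ its supremum. On $\inte(S)$, the supremum
is attained and $g$ is the continuous extension of $f$. By
Lemma~\ref{L:finite}, it is enough to verify (a) and (b), and to check that
$f=g$ on $S \cap F^n$ when $T=S$.

Given $x \in S \cap F^n$, choose a nonzero $z \in \QQ^n$ with
$x+z \in \inte(S)$. The hypothesis on the line $x + \RR z$ gives
$\alpha, \beta \in \RR$ and $\epsilon \in (0,1)$ with
\[
g(x+tz) = \alpha + \beta t \qquad (0 < t < \epsilon).
\]
Every $\lambda \in \Lambda$ satisfies $\lambda(x+tz) \leq \alpha + \beta t$ on
this interval, so $\lambda(x) \leq \alpha$. For some $\lambda$, equality holds
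at $t = \epsilon/2$, and hence for all $t$. Thus $g(x) = \alpha$ is attained,
which proves (a). If $T = S$, the hypothesis on the same line also gives
$f(x) = \alpha = g(x)$.

Finally, let $z \neq 0$ be as in (b), and pick $x \in \inte(S) \cap F^n$. The
ray $x + \RR_{\geq 0}z$ lies in $\inte(S)$, so $t \mapsto g(x+tz)$ is
polyhedral for $t \geq 0$. Its last slope is an upper bound for all the
numbers $a \cdot z$.
\end{proof}

\begin{remark} \label{R:example}
Let $f$ be a continuous convex function on a rational polygon, locally
$\QQ$-integral polyhedral on the interior. According to \cite[Lemma~7.3]{kt},
$f$ is polyhedral if it is so on each edge. According to
\cite[Theorem~7.6]{kt}, $f$ is polyhedral if it is so on one segment from each
vertex into the interior. Both assertions fail on $[0,1]^2$ for
\[
f(x,y) = \max\{0, \ y + \varphi(x), \ 2y - \tfrac12\}, \qquad
\varphi(x) = \sup_{k \in \ZZ_{>0}} \left(-kx - \tfrac1k\right).
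\]
Indeed, $\varphi$ is continuous on $[0,1]$ and locally $\QQ$-integral
polyhedral on $(0,1]$, with $\varphi(0)=0$ and $\varphi(x) \leq -x$. The
middle term in the maximum equals $y$ on the left edge. It can be dropped when
$y \leq x$ or $y \geq 1/2$, which covers the other three edges and both
diagonals. So $f$ is polyhedral on all six segments. Yet
$f(x,1/4) = 1/4 + \varphi(x)$ for small $x$, and this has infinitely many
slopes. The trouble is that the inward derivative at $(0,1/4)$ is $-\infty$,
a possibility excluded by condition (a) of Lemma~\ref{L:finite}.
\end{remark}

\section{Polyhedrality from values at rational points}

We next recover \cite[Theorem~8.2]{kt}, a refinement of
\cite[Theorem~2.4.2]{kedlaya}. The arguments which supplement
Theorem~\ref{T:main} are adapted from
\cite[Lemmas~2.3.1 and~2.4.1]{kedlaya}. We use Dickson's lemma \cite{dickson}:
a subset of $\ZZ_{\geq 0}^m$ whose elements are pairwise incomparable in the
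componentwise order is finite.

\begin{theorem} \label{T:values}
Let $S$ be a bounded rational polyhedron. Suppose that
$f: S \cap \QQ^n \to \RR$ is $\QQ$-convex, is continuous on every rational
segment, and satisfies $f(x) \in \ZZ + \ZZ x_1 + \cdots + \ZZ x_n$ for all
$x$. Then $f$ is integral polyhedral.
\end{theorem}
\begin{proof}
We may assume that $S$ has more than one point and, after applying an element
of $\GL_n(\ZZ)$, that its affine hull is $\RR^d \times \{c\}$ with
$c \in \QQ^{n-d}$. View $S$ as a subset of $\RR^d$, and let $G$ be the cyclic
group generated by $1$ and the coordinates of $c$. Then
$f(x) \in G + \ZZ x_1 + \cdots + \ZZ x_d$, and we must show that $f$ is
$G$-integral polyhedral.

For $x \in \inte(S) \cap \QQ^d$ and sufficiently divisible $N$, the number
$N(f(x+e_i/N) - f(x))$ is an integer. Hence so is the right derivative of $f$
at $x$ along $e_i$, which is finite by convexity. On an axial segment in
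$\inte(S)$, then, $f$ has a $\QQ$-integral supporting line at each rational
point. The slopes of these lines lie between those at the two endpoints, so
there are finitely many such lines. Thus Theorem~\ref{T:main} applies on
$\inte(S)$ with $F=\QQ$. Let $\Lambda$ be the set of ambient functionals.

Let $\lambda(x) = a \cdot x + b$ belong to $\Lambda$. For every large integer
$N$, it agrees with $f$ at a point of $N^{-1}\ZZ^d$, whence $Nb \in G$. Taking
two consecutive values of $N$ gives $b \in G$.

Let $v_1,\dots,v_m$ be the vertices of $S$, and choose an integer
$M \geq \max_j f(v_j)$. Then $f \leq M$ by $\QQ$-convexity, so
$\lambda \leq M$ on $S$ for all $\lambda \in \Lambda$. For a suitable integer
$D>0$, all the vectors
\[
\bigl(D(M - \lambda(v_1)), \dots, D(M - \lambda(v_m))\bigr)
\qquad (\lambda \in \Lambda)
\]
therefore lie in $\ZZ_{\geq 0}^m$. Distinct members of $\Lambda$ give
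incomparable vectors: if $\lambda \leq \mu$ at the vertices, then
$\lambda \leq \mu \leq f$ on $\inte(S)$, so $\lambda = \mu$ on an open set. By
Dickson's lemma, $\Lambda$ is finite. Its maximum equals $f$ on
$\inte(S) \cap \QQ^d$, and hence on $S \cap \QQ^d$ by continuity along
segments.
\end{proof}

\section{Tropical Laurent polynomials}

In the max-plus convention, tropical Laurent polynomials are the same as
transintegral polyhedral functions. The standard tropical line in $\RR^2$ is
the union $L$ of the rays from the origin in the directions $-e_1$, $-e_2$,
and $e_1+e_2$. We finish by recovering \cite[Theorem~9.1]{kt}.

\begin{theorem} \label{T:tropical}
For $f: \RR^2 \to \RR$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $f$ is transintegral polyhedral;
\item[(b)] $f$ is transintegral polyhedral on every horizontal and every
vertical line;
\item[(c)] $f$ is transintegral polyhedral on every translate of $L$.
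\end{enumerate}
\end{theorem}
\begin{proof}
Restriction gives (b) and (c) from (a). Assume (b) or (c). Every horizontal or
vertical segment lies in one of the sets being tested, so
Theorem~\ref{T:main} applies with $F = \RR$. Moreover, $f(tz)$ grows at most
linearly as $t \to +\infty$, for $z \in \{\pm e_1, \pm e_2\}$ in case (b) and
for $z \in \{-e_1,-e_2,e_1+e_2\}$ in case (c). By Lemma~\ref{L:ambient}, for
these $z$ the numbers $a \cdot z$ are bounded above as $a$ runs over the
slopes of ambient functionals. In either case this confines $a$ to a bounded
subset of $\ZZ^2$. So there are finitely many ambient functionals, and $f$ is
their maximum.
\end{proof}

\end{document}
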